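\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Try}{\textsc{Try}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Level}{\textsc{Level-Construct}}
\newcommand{\Visit}{\textsc{Visit}}

\title{Near-Optimal Fully Dynamic Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function under a matroid constraint when elements are inserted and deleted. The best known approximation factor is $4+\eps$. We give a randomized algorithm that maintains a $(3.147+\eps)$-approximation with $\poly(\log n,1/\eps)$ amortized oracle queries per update, where $n$ is the number of updates. We also prove that a $3.09$-approximation requires $n^{\Omega(1)}$ amortized queries, even for partition matroids of polylogarithmic rank. The best factor achievable with polylogarithmic update time is thus determined to within $2\%$. In particular, the factor $2+\eps$ known for cardinality constraints is impossible for matroids.
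\end{abstract}

\section{Introduction}

Selecting a valuable subset of a changing collection is a recurring task in data summarization and recommendation. The value is often a monotone submodular function, and the feasible sets often form a matroid. A \emph{fully dynamic} algorithm keeps a good feasible set available while elements are inserted and deleted, and it should spend few oracle queries on each update.

For a cardinality constraint the answer is known. A $(2+\eps)$-approximation can be maintained with polylogarithmic update time \cite{LMNTZ,BBG23} (see also \cite{Mon}), and every better factor requires update time polynomial in the length $n$ of the stream \cite{CP}. For a matroid of rank $k$, D\"utting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam \cite{DFLNZ} obtained a $(4+\eps)$-approximation with $\tilde O(k^2)$ amortized update time. Banihashem et al.\ obtained the same factor with update time $\tilde O(k)$ \cite{BBG24} and, recently, $\poly(\log n,1/\eps)$ \cite{BGH26}. These algorithms inherit the factor $4$ from the swapping rule of Chakrabarti and Kale \cite{CK}. To our knowledge, nothing was known between $2$ and $4$.

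\paragraph{Our contribution.} Let $\alpha\approx1.1462$ be the positive root of $e^\alpha=\alpha+2$. We prove two results.
\begin{itemize}
\item There is a fully dynamic $(\alpha+2+\eps)$-approximation with $\poly(\log n,1/\eps)$ expected amortized update time (Theorem~\ref{thm:main}). Here $\alpha+2<3.147$. The guarantee holds with high probability against an oblivious adversary.
\item There is a constant $c>0$ such that no $3.09$-approximation has amortized update time $n^c$, even for partition matroids of rank $\poly(\log n)$ (Theorem~\ref{thm:lower}). Hence not even update time $\poly(k,\log n)$ suffices.
\end{itemize}
We do not close the gap between $3.09$ and $3.147$.

\paragraph{Technical challenges.} The factor $\alpha+2$ is that of the one-pass streaming algorithm of Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen \cite{FLNSZ}. Chan et al.\ \cite{CHJKT} had obtained it for partition matroids. The streaming algorithm is fractional, and this creates two obstacles. Its marginal values are expectations of heavy-tailed variables, which a few samples cannot estimate. Its solution must also be rounded, and the fastest known version of swap rounding \cite{CVZ} uses $\tilde O(k^{3/2})$ queries \cite{KT}, while one update can change most of the value of the solution.

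For the lower bound, Hajiaghayi, Mittal and Monemizadeh \cite{HMM} recently showed that one-pass algorithms with little \emph{memory} cannot beat $3.139$. Their objective function is public, so their instances can be solved with no queries. A dynamic algorithm has unlimited memory and can query every element when it arrives. The useful elements must therefore be hidden from exact value queries.

\paragraph{Our techniques.} We run the threshold scheme of \cite{FLNSZ} in a hierarchy of randomly sampled levels, as in \cite{LMNTZ,DFLNZ}. We truncate marginal values, and show that their rare large values can be ignored. The main new tool is a rounding procedure that moves a token along possible exchanges and performs each with a small probability. It is related to the cycle-based rounding of \cite{KT}, but it never has to find a cycle. It rounds an average of $m$ independent sets with $O(m^4k\log k/\eps)$ expected independence queries and no value queries, and loses a factor $1-\eps$. It can also leave a prescribed set untouched, which lets us round light elements early and heavy elements late.

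The lower bound starts from the markets of \cite{HMM}. Sellers with martingale prices, buyers who make runs of offers and then wait, and the linear charging argument are all ideas of that paper. We prove that every such market, as formalized in Section~\ref{sec:lower}, gives a dynamic query lower bound, and we analyze one market in closed form. The reduction uses a tree-shaped stream, as in \cite{CP}, and a smoothing argument in the spirit of \cite{Von} that hides many planted solutions at once.

\paragraph{Additional related works.} With insertions only, the factor $e/(e-1)+\eps$ is achievable with amortized update time $k^{\tilde O(1/\eps^2)}\log n$ \cite{CP}. Terao \cite{Ter} obtains this factor offline with nearly linearly many queries, by a local search that avoids rounding. Dynamic query lower bounds for submodular \emph{matching} appear in \cite{Match}. Dynamic algorithms that make few changes to their solution are studied in \cite{Cons}.

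\section{Preliminaries}

The function $f:2^V\to\mathbb R_{\ge0}$ is monotone and submodular, with $f(\emptyset)=0$. We write $f(e\mid S)=f(S+e)-f(S)$. The multilinear extension of a set function $g$ is $G(x)=\E\,g(R)$, where $R$ contains each $e$ independently with probability $x_e$. We use three standard facts.
\begin{itemize}
\item[(F1)] If $A\subseteq B$ and $B$ is ordered, then $f(A)\ge\sum_{e\in A}f(e\mid B_{<e})$.
\item[(F2)] If $g$ is monotone and submodular, then $G$ is monotone, and it is convex along $s\one_v-s'\one_a$ for $v\ne a$ and $s,s'\ge0$ \cite{CCPV}.
\item[(F3)] For $\kappa\in\mathbb R^V_{\ge0}$, the function $S\mapsto\min_{A\subseteq S}[f(A)+\kappa(S\setminus A)]$ is monotone and submodular \cite{Lov}. It is at most $f$, and the marginal values of $e$ are at most $\kappa_e$.
\end{itemize}

\paragraph{Matroids.} The span $\spn(X)$ is the set of elements whose addition does not increase the rank of $X$. Let $T$ be an ordered independent set that spans $v\notin T$. Binary search finds the shortest prefix of $T$ that spans $v$ with $O(\log k)$ independence queries. The last element of this prefix lies on the circuit of $T+v$ (see, e.g., \cite{DFLNZ}).

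\paragraph{Fully dynamic model.} An oblivious adversary fixes $f$, the matroid and a stream of $n$ updates. A reinserted element is treated as a new copy. Let $\OPT_i$ be the optimal value on the elements active after update $i$. An algorithm is an \emph{$a$-approximation} if after each update it holds an independent set $S^i$ of active elements with $\E f(S^i)\ge\OPT_i/a$. It may query value and independence oracles on any set of elements inserted so far. As in \cite{DFLNZ}, running time is the number of queries. The amortized update time is $q$ if the expected total is at most $qn$.

\section{The Algorithm}\label{sec:alg}

Until Section~\ref{sec:together} we make three assumptions. There are fewer than $n=2^L$ updates, with $n\ge2$ known. There are no loops. Every element has $f(e)\le\tau_0$, with $\tau_0$ known. Fix $\eps\le1/10$ and put
\[
m=\lceil1/\eps\rceil,\qquad\tau_j=\tau_0e^{-\alpha j/m},\qquad s=\Theta(\log(n/\eps)),\qquad\lambda=\lceil sLJ/\eps\rceil .
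\]
Here $J=O(m\log(n/\eps))$ is the first index with $\tau_J\le\eps\tau_0/n$, and the constant in $s$ is sufficiently large.

\paragraph{Items.} An element $e$ gives rise to $J$ \emph{items} $y=(e,j)$, $j\in[J]$. Item $y$ has \emph{class} $j$, \emph{weight} $\tau(y)=\tau_j$ and \emph{color} $c\in[m]$, where $c\equiv j\pmod m$. The value of a set of items is that of the underlying elements. Items of the same element are parallel in the matroid.

The algorithm \emph{accepts} some items. The accepted elements of class $j$ form an independent set $I_j$, and each accepted item $y$ receives a number $a_y\in(0,1]$. The \emph{reference set} $R$ contains each accepted item $y$ independently with probability $a_y/m$. Define
\[
\psi_e(w)=\E\min\{f(e\mid R)/w,\ \eps^{-2}\}\qquad(w>0).
\]
By submodularity, $\psi_e(w)$ can only decrease as more items are accepted.

\paragraph{Testing and accepting.} A \emph{test} of $y=(e,j)$ checks whether $e\in\spn(I_j)$ and computes the empirical version $\hat\psi_e$ of $\psi_e$ from $\lceil s/\eps^6\rceil$ fresh samples of $R$. The item \emph{passes at $b$} if $e\notin\spn(I_j)$ and $\hat\psi_e(\tau_j)\ge b$.

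The routine $\Try(y)$ tests $y$ and fails unless $y$ passes at $1$. If $y$ passes, the routine picks $w_y\ge\tau_j$ with $\hat\psi_e(w_y)=1$, which exists by continuity. It sets $a_y=\tau_j/w_y$ and accepts $y$.

We also keep independent sets of items $T_1,\dots,T_m$. Order the accepted items by decreasing weight, breaking ties by time of acceptance. A newly accepted item of color $c$ is added to $T_c$. If this creates a circuit, the last item of the circuit is removed from $T_c$.

\paragraph{Rounding.} Let $C=\bigcap_cT_c$, with its current value, and let $H$ be a set of items to be protected. An item of $\bigcup_cT_c$ is \emph{free} if it is outside $\spn(H\cup C)$. Put $p=\eps/m$.

\begin{algorithm}[H]
\caption{$\Round(H)$}
\begin{algorithmic}[1]
\WHILE{there is a free item}
\STATE Place the token on any free item
\WHILE{the token is on some item $v$}
\STATE Pick $c$ with $v\notin T_c$
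\IF{$T_c+v$ is independent}
\STATE $T_c\gets T_c+v$ and remove the token \hfill(addition step)
\ELSE
\STATE Find a free $a\in T_c$ on the circuit of $T_c+v$ \hfill(exchange step)
\STATE With probability $p$, set $T_c\gets T_c-a+v$ and remove the token; otherwise move the token to $a$
\ENDIF
\ENDWHILE
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The index $c$ exists because $v\notin C$. The item $a$ exists because otherwise $v\in\spn(H\cup C)$.

\paragraph{Levels.} There are levels $0,\dots,L+1$. Put $n_\ell=n/2^\ell$ for $\ell\le L$ and $n_{L+1}=1$. Each level stores its own accepted items, sets $I_j$ and $T_c$, and \emph{pools} $A_1,\dots,A_J$ of postponed items. All levels are empty at time $0$.

Let $W_\ell$ be the total weight of the items accepted at levels up to $\ell$, and let $M=3\lambda J$. Define the nondecreasing sequence
\[
\theta_0=0,\qquad\theta_\ell=\frac{\eps^3W_\ell}{2MmLn_\ell}\quad(1\le\ell\le L),\qquad\theta_{L+1}=\infty .
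\]

\paragraph{Handling insertions and deletions.} On update $i$, of either kind, we call $\Level(\ell)$ for the smallest $\ell\ge1$ such that $n_\ell$ divides $i$. The solution $S$ consists of the active elements that have an item in the set $C$ of level $L+1$.

\begin{algorithm}[H]
\caption{$\Level(\ell)$}
\begin{algorithmic}[1]
\STATE Copy the contents of level $\ell-1$
\STATE Add to the pools the items of elements inserted since level $\ell-1$ was built, and remove from the pools the items of deleted elements
\FOR{$j=1,\dots,J$}
\IF{$\ell=L+1$}
\STATE Call $\Try(y)$ for every $y\in A_j$
\ELSIF{$|A_j|>\lambda n_\ell$}
\STATE Call $\Try$ on uniform items of $A_j$, drawn with replacement, until $s$ calls in a row fail\label{ln:draw}
\STATE Test every item of $A_j$ and keep those that pass at $1+2\eps$\label{ln:filter}
\STATE If more than $\lambda n_\ell$ items remain, keep only $\lambda n_\ell$ of them \hfill(overflow)
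\ENDIF
\ENDFOR
\STATE Call $\Round(H_\ell)$, where $H_\ell$ is the set of items of $\bigcup_cT_c$ of weight more than $\theta_\ell$
\STATE \textbf{if} $\ell\le L$, call $\Level(\ell+1)$
\end{algorithmic}
\end{algorithm}

A pool enters the loop with at most $\lambda n_{\ell-1}+n_\ell\le3\lambda n_\ell$ items. An accepted item fails all later tests. So level $\ell$ accepts at most $Mn_\ell$ items.

\section{Approximation Guarantee}

Fix an update. The current levels result from one call of $\Level$ per level, in increasing order, and we only consider these calls. Let $W=\sum_j\tau_j|I_j|$ be the total accepted weight. Let $W_{\rm del}$ be the weight of the accepted items whose elements have been deleted. The choice of accepted items does not depend on the coins of $\Round$.

Call a test \emph{accurate} if $|\hat\psi_e(w)-\psi_e(w)|\le\eps$ for all $w$. Call the execution \emph{good} if all tests are accurate and no overflow occurs.

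\begin{lemma}\label{lem:good}
The execution is good with probability at least $1-\eps/(nJ)$. Moreover, $\E W_{\rm del}\le\eps(\E W+\tau_0)$.
\end{lemma}
\begin{proof}
We have $\psi_e(w)=\int_0^{\eps^{-2}}\Pr[f(e\mid R)>tw]\,dt$. So a test is accurate if its empirical distribution function has error at most $\eps^3$ everywhere. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, this fails with probability at most $2e^{-2s}$. There are $\poly(n/\eps)$ tests.

Call $(e,j)$ \emph{strong} if $e\notin\spn(I_j)$ and $\psi_e(\tau_j)\ge1+\eps$. With accurate tests, $\Try$ accepts strong items and line~\ref{ln:filter} keeps only strong items. An overflow then requires that more than a third of the pool is strong while $s$ consecutive draws miss the strong items. A union bound over the at most $n+1$ runs of failures bounds this probability by $(n+1)(2/3)^s$ for each level and class. This proves the first claim.

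Fewer than $n_\ell$ elements have been deleted since level $\ell$ was built, and the adversary is oblivious. Hence each draw in line~\ref{ln:draw} hits one of them with conditional probability at most $1/\lambda$. If $N$ items are accepted in that line, there are at most $s(N+1)$ draws. Level $L+1$ accepts only active elements. Summing over levels and classes gives $\E W_{\rm del}\le(s/\lambda)(\E W+LJ\tau_0)$.
\end{proof}

We next show that $W$ certifies an upper bound on the optimum. For an accepted item $y$, let $X_y=f(y\mid R_{<y})$, where $R_{<y}$ is the part of $R$ accepted before $y$. Let $\kappa_y=w_y/\eps^2$. In a good execution, the test that accepted $y$ gives
\begin{equation}\label{eq:trunc}
(1-\eps)\tau(y)\le a_y\E\min\{X_y,\kappa_y\}\le(1+\eps)\tau(y),\qquad\Pr[X_y>\kappa_y]\le2\eps^2 .
\end{equation}

\begin{lemma}\label{lem:state}
In a good execution, $(1-3\eps)\E_Rf(R)\le(1+\eps)W/m$.
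\end{lemma}
\begin{proof}
Let $p_y=a_y/m$, so that $\E f(R)=\sum_yp_y\E X_y$. Write $R=R'\cup R''$, where $R'$ and $R''$ are independent and each contains $y$ with probability $p'_y=1-\sqrt{1-p_y}\ge p_y/2$. Let $X'_y=f(y\mid R'_{<y})$. Submodularity gives $\Pr[X_y>t]\le\Pr[X'_y>t]^2$. For $t\ge\kappa_y$ we combine this with \eqref{eq:trunc} and get $\Pr[X_y>t]\le\sqrt2\,\eps\Pr[X'_y>t]$. Integrating over $t$,
\[
\sum_yp_y\E(X_y-\kappa_y)_+\le2\sqrt2\,\eps\sum_yp'_y\E X'_y=2\sqrt2\,\eps\,\E f(R')\le3\eps\,\E f(R).
\]
By \eqref{eq:trunc}, the truncated parts $\min\{X_y,\kappa_y\}$ contribute at most $(1+\eps)W/m$.
\end{proof}

\begin{lemma}\label{lem:cert}
In a good execution, $\OPT\le(1+\alpha+O(\eps))W/m+O(\eps\tau_0)$.
\end{lemma}
\begin{proof}
Let $O$ be an optimal set. Every item of an active element enters a pool. It is passed from level to level until it is accepted or fails a test. Since spans grow and $\psi$ decreases, at the end we have $o\in\spn(I_j)$ or $\psi_o(\tau_j)\le1+3\eps$ for all $o\in O$ and $j\in[J]$.

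Let $j(o)$ be the largest $j$ with $o\notin\spn(I_j)$, or $0$ if there is none, and let $t_o=\tau_{j(o)}$. Then $\psi_o(t_o)\le1+3\eps$; for $j(o)=0$ this follows from $f(o)\le\tau_0$. At most $|I_j|$ elements of $O$ lie in $\spn(I_j)$, so
\[
\sum_{o\in O}t_o=\sum_{o\in O}\Big(\tau_J+\sum_{j>j(o)}(\tau_{j-1}-\tau_j)\Big)\le\eps\tau_0+(e^{\alpha/m}-1)W .
\]
Let $O'$ be the random set of those $o\in O$ with $f(o\mid R)\le t_o/\eps^2$. By Markov's inequality, each $o$ belongs to $O'$ with probability at least $1-2\eps^2$. By (F1) with $B=O$, and then by submodularity,
\[
(1-2\eps^2)f(O)\le\E f(O')\le\E f(R)+\E\sum_{o\in O'}f(o\mid R)\le\E f(R)+(1+3\eps)\sum_{o\in O}t_o .
\]
Now apply Lemma~\ref{lem:state} and $m(e^{\alpha/m}-1)=\alpha+O(\eps)$.
\end{proof}

We turn to the rounding. Let $\mu_y$ be the number of sets $T_c$ that contain $y$, and let
\[
\varphi(\mu)=\frac{(1-p)^{-\mu}-1}{(1-p)^{-m}-1}.
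\]
Then $\varphi(0)=0$ and $\varphi(m)=1$. The increments $\Delta(\mu)=\varphi(\mu+1)-\varphi(\mu)$ satisfy $\Delta(\mu-1)=(1-p)\Delta(\mu)$. Hence $(1-\eps)/m\le\varphi(1)\le1/m$. Lemma~\ref{lem:roundtime} below shows that $\Round$ terminates almost surely.

\begin{lemma}\label{lem:round}
$\Round(H)$ keeps the sets $T_c$ independent, does not move the items of $H$, and ends with $|T_c\setminus C|\le|H|$ for every $c$. Let $z$ be a vector in which $z_y=\varphi(\mu_y)$ for the items initially in $\bigcup_cT_c\setminus H$, and all other coordinates are fixed in $[0,1]$. For every monotone submodular $g$, the call does not decrease $\E\,G(z)$.
\end{lemma}
\begin{proof}
Only free items are added or removed. At the end $C\subseteq T_c\subseteq\spn(H\cup C)$, so $|T_c|\le|C|+|H|$.

While the token is on $v$, increase $z_v$ by $p\Delta(\mu_v)$. Placing the token and making an addition step then only increase $z$. Consider an exchange step. With probability $p$, the coordinate $z_v$ grows by $(1-p)\Delta(\mu_v)$ and $z_a$ drops by $\Delta(\mu_a-1)=(1-p)\Delta(\mu_a)$. With probability $1-p$, the coordinate $z_v$ drops by $p\Delta(\mu_v)$ and $z_a$ grows by $p\Delta(\mu_a)$. So $z$ moves by a mean-zero multiple of $\Delta(\mu_v)\one_v-\Delta(\mu_a)\one_a$. By (F2), $G(z)$ is a bounded submartingale. There is no token at the start or at the end.
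\end{proof}

With $H=\emptyset$, all sets end up equal to $C$. Since $\varphi(\mu)\ge(1-\eps)\mu/m$, this gives the static rounding procedure mentioned in the introduction.

\begin{lemma}\label{lem:value}
Fix a good execution. Over the coins of $\Round$, we have $\E f(S)\ge\big((1-e^{-\alpha}-3\eps)W-W_{\rm del}\big)/m$.
\end{lemma}
\begin{proof}
Let $B_c$ be the greedy basis of all accepted items of color $c$, and let $B=\bigcup_cB_c$. The set $B_c$ has at least $|I_j|$ items of weight at least $\tau_j$, for each $j\equiv c\pmod m$. Its weight is therefore at least $\sum_{j\equiv c}(\tau_j-\tau_{j+m})|I_j|$, and so $\tau(B)\ge(1-e^{-\alpha})W$.

Let $\tilde f$ be the function in (F3) on the accepted items, with the caps $\kappa_y$. Let $Q$ contain each accepted item $y$ of an active element independently with probability $a_y$. Put $g(T)=\E\tilde f(T\cap Q)$. This function is monotone and submodular. It satisfies $g(C)\le f(S)$, and the marginal values of $y$ are at most $a_y\kappa_y=\tau(y)/\eps^2$. By (F1), $\tilde f(T)\ge\sum_{y\in T}\min\{\kappa_y,f(y\mid T_{<y})\}$ in the order of acceptance. As $\varphi(1)\le1/m$, submodularity and \eqref{eq:trunc} give
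\begin{equation}\label{eq:start}
G(\varphi(1)\one_B)\ge(1-\eps)\varphi(1)\,(\tau(B)-W_{\rm del}).
\end{equation}

We now follow the levels in order. Keep a threshold $\theta$, which changes from $\theta_{\ell-1}$ to $\theta_\ell$ just before level $\ell$ calls $\Round$. An item is \emph{heavy} if its weight exceeds $\theta$, and \emph{light} otherwise. For every item that is accepted at some point, define
\[
z_y=\varphi(\mu_y)\ \text{ if $y$ is light},\qquad z_y=\varphi(1)\one[y\in B]\ \text{ if $y$ is heavy}.
\]
Initially $z=\varphi(1)\one_B$, and at the end $z=\one_C$.

$\Round$ does not move heavy items, and the rule for adding an item to $T_c$ maintains a greedy basis. So the heavy items of $T_c$ are always the greedy basis of the heavy items of color $c$ accepted so far. In particular, a heavy item of $B$ that has already been accepted has $\mu_y=1$.

Outside $\Round$, a coordinate of $z$ can therefore decrease for only two reasons.
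\begin{itemize}
\item An item turns light at level $\ell\le L$ but is accepted only at a later level. There are at most $M\sum_{\ell'>\ell}n_{\ell'}=Mn_\ell$ such items.
\item An item accepted at level $\ell+1$ pushes a light item out of some $T_c$. This happens at most $Mn_\ell$ times.
\end{itemize}
Each such event decreases $G(z)$ by at most $\theta_\ell/\eps^2$. The total loss is at most $\sum_{\ell=1}^L2Mn_\ell\theta_\ell/\eps^2\le\eps W/m$. By Lemma~\ref{lem:round}, $\E\,g(C)\ge G(\varphi(1)\one_B)-\eps W/m$, and \eqref{eq:start} completes the proof.
\end{proof}

\begin{theorem}\label{thm:approx}
After every update, $\E f(S)\ge\big(\frac1{\alpha+2}-O(\eps)\big)\OPT-O(\eps\tau_0)$.
\end{theorem}
\begin{proof}
Let $W'$ equal $W$ in a good execution and $0$ otherwise. Since $W\le nJ\tau_0$ always, Lemma~\ref{lem:good} gives $\E W_{\rm del}\le\eps(\E W'+2\tau_0)$. Lemma~\ref{lem:value} then gives $\E f(S)\ge(1-e^{-\alpha}-4\eps)\E W'/m-2\eps\tau_0$. Apply Lemma~\ref{lem:cert}, and note that $(1-e^{-\alpha})/(1+\alpha)=1/(\alpha+2)$.
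\end{proof}

\section{Running Time Analysis}

\begin{lemma}\label{lem:roundtime}
Let $U=\sum_c|T_c\setminus C|$ at the start of $\Round(H)$. The call makes $O(|H|+m^3U\log k/\eps)$ queries in expectation.
\end{lemma}
\begin{proof}
We first count the steps. At most $U$ items outside $C$ are involved. An addition step increases $\sum_c|T_c|$ and an exchange step preserves it, so there are at most $mU$ addition steps.

Let $\Pi=\sum_y\mu_y(m-\mu_y)-2p\mu_v$, where the last term is present only while the token is on $v$. Initially $\Pi\le mU$, and always $\Pi\ge-1$. Placing the token does not increase $\Pi$, and an addition step increases it by at most $m$. An exchange step changes it in expectation by
\[
p\,(2\mu_a-2\mu_v-2)+2p\mu_v-2p(1-p)\mu_a=-2p+2p^2\mu_a\le-p .
\]
So the expected number of steps is $O(m^2U/p)$.

To implement the steps, extend $C$ to a basis of $H\cup C$ with $|H|$ queries. The set $C$ grows only by free items, which we add to this basis. One query then decides whether an item is free. An item that is not free never becomes free again. We mark such an item when we discover it, and we mark $C$ at the start.

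To find $a$, order $T_c$ with the marked items first and take the last item of the shortest prefix that spans $v$. This item is unmarked, because $v$ is free. If it is not free, mark it and repeat. To place the token, scan the unmarked items. At most $U$ items are marked after the start.
\end{proof}

\begin{lemma}\label{lem:time}
The amortized update time is $\poly(\log n,1/\eps)$.
\end{lemma}
\begin{proof}
Level $\ell$ is built once every $n_\ell$ updates. It makes $O(sMn_\ell)$ tests, each with $O(s/\eps^6)$ queries, and one binary search per accepted item.

For $\ell\le L$ we have $|H_\ell|\le2MmLn_\ell/\eps^3$ by the definition of $\theta_\ell$, and $H_{L+1}=\emptyset$. By Lemma~\ref{lem:round}, level $\ell-1$ ends with $U\le m|H_{\ell-1}|$. Each item accepted at level $\ell$ increases $U$ by at most $m$. By Lemma~\ref{lem:roundtime}, level $\ell$ therefore costs $n_\ell\poly(\log n,1/\eps)$ queries in expectation. Summing over the levels proves the lemma.
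\end{proof}

\section{Putting it Together}\label{sec:together}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a fully dynamic $(\alpha+2+\eps)$-approximation for monotone submodular maximization under a matroid constraint, with $\poly(\log n,1/\eps)$ expected amortized update time. Here $\alpha+2<3.147$. With probability at least $1-1/n$, the guarantee holds after all updates simultaneously.
\end{theorem}
\begin{proof}
Discard loops and elements of value $0$ on arrival. Run one copy of the data structure, with its own update counter, for each power of two $\tau_0$. Send $e$ to the $O(\log(n/\eps))$ copies with $f(e)\le\tau_0\le nf(e)/\eps$.

Report the solution of the copy whose $\tau_0$ is the smallest power of two that is at least the value of every active element. (If no element is active, report $\emptyset$.) Then $\tau_0\le2\OPT$, and the active elements missing from this copy have total value at most $\eps\tau_0$. By Theorem~\ref{thm:approx}, $\E f(S)\ge(\frac1{\alpha+2}-O(\eps))\OPT$.

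Since $f(S)\le\OPT$, the value $f(S)$ is at least $\E f(S)-\eps\OPT$ with probability at least $\eps$. Reporting the best of $O(\log n/\eps)$ independent runs gives the high-probability claim. Lemma~\ref{lem:time} bounds the update time, and we rescale $\eps$.

If $n$ is unknown, restart from the active elements whenever the number of updates doubles. The guarantee in expectation and the amortized bound are preserved. The failure probability is then polynomially small in the current number of updates.
\end{proof}

\section{A Nearly Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that no randomized fully dynamic algorithm with amortized update time at most $n^c$ is a $3.09$-approximation. This holds even for partition matroids of rank $\poly(\log n)$ that are known to the algorithm.
\end{theorem}

\paragraph{Markets.} A \emph{market} has dates $1,\dots,T$ and a finite set $I$ of \emph{shocks}. Each shock is revealed on a date in $\{1,\dots,T+1\}$. The vector $Y$ of shocks is uniform on $\mathbb Z_r^I$, and $Y_{\le t}$ is its part revealed by date $t$.

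Each date $t$ is owned by a \emph{seller} $j(t)\in[K]$. Seller $j$ has a set $I_j\subseteq I$ of shocks and a \emph{closing date} $\tau_j$. The closing date is one of its own dates or $\bot$, and it depends only on the shocks in $I_j$. Date $t$ has a \emph{price} $p_t\ge0$, which depends only on the shocks of $I_{j(t)}$ revealed by $t$. Prices are normalized by
\[
\E\big[p_t\,\one[\tau_{j(t)}=t]\big]=1 .
\]
The \emph{buyer} is a function $D(Y)\in[T]\cup\{\bot\}$, and its \emph{offer} on date $t$ is $o_t=\Pr[D=t\mid Y_{\le t}]$.

A \emph{certificate} is a function $\pi(Y)\in[0,1]$. Let $Y_{j,>t}$ denote the shocks of $I_j$ revealed after $t$. The cost of $\pi$ is
\[
U(\pi)=\E[1-\pi+\pi\ln\pi]+\sum_{j=1}^K\E\max_{t:\,j(t)=j}p_t\,\E[\pi o_t\mid Y_{j,>t}] .
\]
Theorem~\ref{thm:lower} follows from the next two statements. The second is proved in Appendix~\ref{app:market}.

\begin{theorem}\label{thm:transfer}
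Suppose that a market and a certificate satisfy $a\,U(\pi)<\Pr[D\ne\bot]$. Then the conclusion of Theorem~\ref{thm:lower} holds with $a$ in place of $3.09$.
\end{theorem}

\begin{lemma}\label{lem:market}
Some market and certificate satisfy $3.09\,U(\pi)<\Pr[D\ne\bot]$.
\end{lemma}

The objective in Theorem~\ref{thm:transfer} will be close to a coverage function on a set $\cB$ of buyers. An element $e$ appears to cover the buyers with intensities $a_e$. Many elements chosen from the same secret group instead cover them with intensities $a_e+d_e$. The following lemma, proved in Appendix~\ref{app:hide}, realizes this behavior with an exactly submodular function. We write $\E_b$ and $\Pr_b$ for a uniform $b\in\cB$.

\begin{lemma}\label{lem:hide}
For all $\eps\in(0,1/10]$ and $C\ge1$ there are $\gamma,\kappa>0$ such that the following holds whenever $B=|\cB|$ is large and $k_0\ge B^\kappa$. Let $V$ be partitioned into \emph{batches}, and each batch into at most $B$ \emph{groups}. Let each $e\in V$ have vectors $a_e,d_e\in\mathbb R^{\cB}$, where $a_e$ is the same throughout a group and, coordinatewise,
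\[
0\le a_e\le CB,\qquad|d_e|\le Ca_e,\qquad a_e+d_e\ge\eps a_e .
\]
Say that $w\in[0,1]^{\cB}$ \emph{detects} a batch if $|\E_b[w(b)d_e(b)]|>\gamma$ for some $e$ in it. Assume that no $w$ detects more than $B^2$ batches. Then there is a normalized monotone submodular $f:2^V\to[0,1]$ with these properties.
\begin{enumerate}
\item[(i)] $f(S)=1$ if $|S|\ge k_0/\eps$.
\item[(ii)] Let $S=S_0\cup S_1$, where no batch meets both parts and no batch contains more than $B$ elements of $S_1$. There are a number $v$ and a vector $w\in[0,1]^{\cB}$ such that $f(S)=v$ unless $w$ detects a batch that meets $S_1$. Both are computed from the batches, groups and vectors of the elements of $S_0$, and from the vectors $a_e$, $e\in S_1$, alone. If $S_0=\emptyset$, then
\[
v\le\E_b\big[1-e^{-\sum_{e\in S}a_e(b)/k_0}\big]+5\eps|S|/k_0 .
\]
\item[(iii)] Suppose that every group that meets $S$ has at least $k_0/B$ elements in $S$. Then
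\[
f(S)\ge(1-4\eps)\Pr_b\Big[\textstyle\sum_{e\in S\cap c}(a_e+d_e)(b)\ge(1-2\eps)k_0\text{ for some batch }c\Big].
\]
\end{enumerate}
\end{lemma}

We now prove Theorem~\ref{thm:transfer}. Fix the market, then a small $\eps<\min\{1/r,1/K,1/10\}$, then a large integer $\ell$. The constants in $O(\eps)$ depend only on the market. Let $X$ be a power of two that tends to infinity, and let $N=(\log_2X)^2$.

\paragraph{Sites.} The sets of \emph{seller sites} and of \emph{buyers} are
\[
\Sigma=(\mathbb Z_r\times[N]^\ell)^I,\qquad\cB=(\mathbb Z_r\times[N]^{\ell+1})^I .
\]
Let $\nu$ be the distribution on $\mathbb Z_r$ that gives probability $\eps$ to each nonzero value. A \emph{key} for shock $i$ is a function $g_i:[N]\to\mathbb Z_r$ with independent values drawn from $\nu$. Given keys, a site or buyer with $i$-th coordinate $(y,h_1,h_2,\dots)$ sees the shock $Y_i=y+\sum_ug_i(h_u)$. For any keys, a uniform site or buyer sees a uniform vector of shocks.

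For $\sigma\in\Sigma$ and a date $t$, generate a random buyer as follows. For each shock revealed after $t$, insert a uniform entry of $[N]$ at a uniform position into the tuple of $\sigma$, keeping $y$. Choose the other coordinates uniformly. Let $k_{\sigma,t}(b)$ be $B$ times the probability of obtaining $b$. Define
\begin{align*}
A_{\sigma,t}(b)&=k_{\sigma,t}(b)\,o_t(Y(b)),\\
A'_{\sigma,t}(b)&=k_{\sigma,t}(b)\,\one[D(Y(b))=t]\prod_{i\text{ revealed after }t}\frac1{r\,\nu(Y_i(b)-Y_i(\sigma))}.
\end{align*}
The vector $A_{\sigma,t}$ depends only on the keys of shocks revealed by $t$. If $D(Y(b))=t$, then $o_t(Y(b))\ge r^{-u}$, where $u$ is the number of shocks revealed after $t$. Hence $0\le A'_{\sigma,t}\le\eps^{-|I|}A_{\sigma,t}$.

\paragraph{The instance.} Take a tree with its root at depth $1$ and its leaves at depth $T+1$. A node at depth $t\le T$ has $D_t=X^{2^{T-t+1}}$ children, so that $D_t=X^2\prod_{t'>t}D_{t'}$. Every node at depth $t$ draws independent keys for the shocks of date $t$. A leaf thus determines all the keys.

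Let $C$ be the maximum of $\eps^{-|I|}$ and the largest price. Take $\gamma,\kappa$ from Lemma~\ref{lem:hide}, and let $k_0=\poly(N)$ be a multiple of $|\Sigma|$ with $k_0\ge B^\kappa$.

The stream is $\Visit(\text{root})$, where $\Visit$ does nothing at a leaf. At an internal node $v$ of depth $t$, $\Visit(v)$ does the following.
\begin{enumerate}
\item For each $\sigma\in\Sigma$, insert $k_0/|\Sigma|$ elements per leaf below $v$. The elements are assigned to these leaves secretly and uniformly at random, with $k_0/|\Sigma|$ for each leaf. For a child $c$ of $v$, the \emph{batch} $c$ consists of the elements assigned to leaves below $c$. Its \emph{groups} are given by $\sigma$.
\item For each child $c$ in the first half of the children, in order, call $\Visit(c)$ and then delete batch $c$.
\item Delete the remaining elements of $v$.
\end{enumerate}
An element $e$ with node $v$ and site $\sigma$ belongs to the part $(j(t),\sigma)$ of the partition matroid. Every part has capacity $k_0/|\Sigma|$, so the rank is at most $Kk_0$. Using the keys of the leaf assigned to $e$, put
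\[
a_e=p_t(Y(\sigma))\,\E_{\sigma'}A_{\sigma',t},\qquad a'_e=p_t(Y(\sigma))\,\E_{\sigma'}A'_{\sigma',t},\qquad d_e=(1-\eps)(a'_e-a_e).
\]
Here $\sigma'$ agrees with $\sigma$ on $I_{j(t)}$ and is uniform elsewhere. The vector $a_e$ depends only on $v$ and $\sigma$, and the coordinatewise conditions of Lemma~\ref{lem:hide} hold.

The number of updates is $n=\Theta(k_0\prod_tD_t)$. Thus $X\le n\le X^{2^{T+1}}$, and the rank is $\poly(\log n)$.

\begin{lemma}\label{lem:detect}
Fix $w\in[0,1]^{\cB}$, a batch $c$, and the keys at the proper ancestors of $c$. With probability $1-X^{-\omega(1)}$, all $e$ in batch $c$ satisfy $|\E_b[wd_e]|\le\gamma/2$. Moreover, with probability $1-o(1)$, no $w$ detects more than $B^2$ batches.
\end{lemma}
\begin{proof}
Let the parent of $c$ have depth $t$. Fix a leaf below $c$ and a site $\sigma$, and consider $Z=\E_b[w(A'_{\sigma,t}-A_{\sigma,t})]$. Condition on the values of the keys at the entries of $\sigma$.

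Consider a buyer generated from $\sigma$ whose inserted entries do not occur in $\sigma$. Its differences $Y_i(b)-Y_i(\sigma)$ for the future shocks are independent with law $\nu$. The product in $A'$ reweights them to be uniform, so $A'_{\sigma,t}(b)$ has expectation $A_{\sigma,t}(b)$. The other buyers are generated with probability $O(1/N)$. Hence $|\E Z|=O(1/N)$.

Changing one remaining value of one key changes $Z$ by $O(1/N)$, and there are $O(N)$ such values. McDiarmid's inequality \cite{McD} gives $\Pr[|Z|>\gamma/(2C)]\le e^{-\Omega(N)}=X^{-\omega(1)}$. A union bound over sites and leaves proves the first claim.

We have $\E_b|d_e|\le C^2$. So rounding $w$ to a grid with $2^{O(B)}$ points changes each $\E_b[wd_e]$ by at most $\gamma/2$. If $w$ detects more than $B^2$ batches, then at least $B^2/T$ of them have the same depth. Given the keys at smaller depths, the events of the first claim are independent for these batches. A union bound gives probability at most $T2^{O(B)}(nX^{-\omega(1)})^{B^2/T}=o(1)$.
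\end{proof}

Let $f$ be the function of Lemma~\ref{lem:hide}. In the unlikely case that its assumption fails, let $f=0$. Choose a visited leaf uniformly at random, and let $c_1,\dots,c_{T+1}$ be the path to it. The \emph{checkpoint} is the moment when this leaf is visited. From now on, $Y(\cdot)$ refers to the keys of this leaf.

\begin{lemma}\label{lem:opt}
At the checkpoint, $\E\OPT\ge\Pr[D\ne\bot]-O(\eps)-o(1)$.
\end{lemma}
\begin{proof}
For every $j$ and $\sigma$ with $\tau_j(Y(\sigma))=t\ne\bot$, take the $k_0/|\Sigma|$ elements of node $c_t$ and site $\sigma$ that are assigned to the chosen leaf. They form an independent set $S$ of active elements.

Call $b$ \emph{typical} if, for every $i$ and $\delta$, the key $g_i$ takes the value $\delta$ on at least a $(1-\eps/|I|)\nu(\delta)$ fraction of the entries of $b$'s $i$-th tuple. For large $\ell$, a uniform buyer is typical with probability at least $1-\eps$.

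Let $b$ be typical with $D(Y(b))=t$. The quantity $p_t\one[\tau_{j(t)}=t]$ depends only on $I_{j(t)}$, so
\[
\frac1{k_0}\sum_{e\in S\cap c_{t+1}}a'_e(b)=\E_\sigma\Big[\big(p_t\one[\tau_{j(t)}=t]\big)(Y(\sigma))\,A'_{\sigma,t}(b)\Big].
\]
Under the density $k_{\sigma,t}(b)$, the site $\sigma$ arises from $b$ by deleting a uniform entry for each future shock and choosing the other coordinates uniformly. Since $b$ is typical, the product in $A'$ gives every value of $Y(\sigma)$ at least $1-\eps$ times its uniform probability. The displayed quantity is therefore at least $1-\eps$, by the normalization of prices. Now use $a_e+d_e\ge(1-\eps)a'_e$ and Lemma~\ref{lem:hide}(iii).
\end{proof}

\begin{lemma}\label{lem:decoy}
Let $S$ be any independent set of elements of $c_1,\dots,c_T$, possibly depending on the keys, and let $z=\sum_{e\in S}a_e/k_0$. Then $\E\,\E_b[1-e^{-z(b)}]\le U(\pi)+O(\eps)$.
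\end{lemma}
\begin{proof}
By concavity, $1-e^{-z}\le1-\pi+\pi\ln\pi+\pi z$. Apply this to each buyer with $\pi=\pi(Y(b))$. The terms without $z$ average to the first term of $U(\pi)$.

Let $\xi$ be the sum over $i$ of the fraction of $[N]$ on which $g_i\ne0$, so that $\E\xi=O(\eps)$. Consider an element of date $t$ and part $(j,\sigma)$. The buyer generated from $\sigma'$ sees the same future shocks as $\sigma'$, except with probability $\xi$. Therefore
\[
\E_b[\pi a_e]\le p_t(Y(\sigma))\big(\E[\pi o_t\mid Y_{j,>t}=Y_{j,>t}(\sigma)]+\xi\big).
\]
Each part contains at most $k_0/|\Sigma|$ elements of $S$. Taking the maximum over $t$ and summing over the parts gives the second term of $U(\pi)$, up to $O(\xi)$.
\end{proof}

\begin{lemma}\label{lem:sim}
If the amortized update time is at most $X$, then the algorithm's solution $S$ at the checkpoint satisfies $\E f(S)\le U(\pi)+O(\eps)+o(1)$.
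\end{lemma}
\begin{proof}
Call an element of $c_t$ \emph{hidden} if it belongs to batch $c_{t+1}$ or to the batch of a later sibling. All other elements inserted before the checkpoint are \emph{exposed}. The active elements at the checkpoint are exactly the hidden ones.

We simulate the algorithm up to the checkpoint. When $\Visit(c_t)$ begins, the simulator learns the keys of $c_t$. It also learns the batches of the earlier siblings of $c_{t+1}$, and all keys and assignments for these batches and subtrees. It answers a value query of size at least $k_0/\eps$ by $1$. It answers any other value query by the number $v$ of Lemma~\ref{lem:hide}(ii), with $S_0$ the exposed and $S_1$ the hidden elements. Independence queries need no secret information. We count the final solution as one more query.

Let $V_t$ be the number of visited nodes at depth $t$. Stop the simulation if, for some $t\le T$, more than $X^{3/2}n/V_t$ queries are made after $\Visit(c_t)$ begins. Since $c_t$ is uniform among $V_t$ nodes, Markov's inequality shows that the real execution exceeds one of these budgets with probability $O(X^{-1/2})$.

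The simulated execution is independent of the assignment of the hidden elements to batches. There are at least $D_t/2$ hidden batches at $c_t$. Provided that the assumption of Lemma~\ref{lem:hide} holds, the simulated answers are correct unless a query of size less than $k_0/\eps$ causes one of three events.
\begin{enumerate}
\item It contains an element of batch $c_t$, for some $2\le t\le T$, after $\Visit(c_t)$ has begun. This has probability $O(k_0/D_{t-1})$ per query. As $n/V_t=O(k_0D_{t-1}/X^2)$, the total probability is $O(k_0^2X^{-1/2})=o(1)$.
\item It contains more than $B$ elements of one hidden batch. This has probability at most $\sum_tD_t(2k_0/(\eps D_t))^B=X^{-\omega(1)}$ per query.
\item Its vector $w$ detects a hidden batch $c$ for which $\Visit(c)$ has not begun. The keys in the subtree of $c$ are independent of the simulation so far. By Lemma~\ref{lem:detect}, this has probability $X^{-\omega(1)}$ per query.
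\end{enumerate}
There are $X^{O(1)}$ queries. So with probability $1-o(1)$ the two executions agree and $f(S)$ equals the number $v$ for $S_0=\emptyset$. Since $|S|\le Kk_0$, the claim follows from Lemmas~\ref{lem:hide}(ii) and~\ref{lem:decoy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $c=2^{-T-1}$, so that $n^c\le X$. An $a$-approximation satisfies $a\,\E f(S)\ge\E\OPT$ at the checkpoint. For small $\eps$ and large $X$, this contradicts Lemmas~\ref{lem:opt} and~\ref{lem:sim}.
\end{proof}

\section{Conclusions and Future Directions}

The best approximation factor for fully dynamic submodular maximization over matroids with polylogarithmic update time lies between $3.09$ and $3.147$. Its exact value remains open. Theorem~\ref{thm:transfer} turns any better market into a better lower bound. The numerically optimized design of \cite{HMM} gives $3.139$ for streaming and appears to fit our definition, but we have not verified this. That paper conjectures that $\alpha+2$ is optimal in one pass, and the same question is natural here.

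Our algorithm also relies on an oblivious adversary, and our bounds count only oracle queries. Removing either restriction would be of interest.

\appendix

\section{A hard market}\label{app:market}

We prove Lemma~\ref{lem:market}. The market is described by continuous functions $c:[0,\infty)\to[0,1]$ and $h:[0,\infty)\to[0,\infty)$, both zero for large arguments, which we choose at the end. It has small rational parameters $\beta,\delta$ and large integer parameters $K,E,R$.

\paragraph{Sellers.} Time consists of $K$ consecutive periods, one for each seller. A period has $E$ epochs, numbered from $0$, of $R$ dates each. After each epoch a \emph{bell} rings with probability $\beta$, and this shock is revealed on the next date.

The set $I_j$ consists of the bells of period $j$ and a uniform offset in $[R]$, revealed on date $T+1$. On a date in epoch $e$, the price is $R/(\beta(1-\beta)^e)$ if no bell of the period has rung yet, and $0$ otherwise. The closing date is the date with the chosen offset in the epoch that ends with the first ring. It is $\bot$ if no bell rings. The prices are normalized as required.

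\paragraph{The buyer.} All further shocks lie outside the sets $I_j$. The buyer enters period $1$. On entering a period, it picks a uniform date of the period and starts a \emph{run} there. After each date of the run, the run ends with probability $\delta$; this shock is revealed on the next date.

Suppose that the run lies in epoch $e$, and that the first ring from then on comes after epoch $e+i$. The \emph{grade} of the run is $s=\beta i$, and its \emph{size} $A$ is $\delta$ times its number of dates. When the period is over, the buyer enters the next period with probability $c(s)$. Otherwise $D$ is the last date of this run. The certificate is
\[
\pi=\prod_{\text{runs}}e^{-h(s)A}.
\]
There are three exceptional cases, in which we set $D=\bot$ and $\pi=0$: a run does not end within its epoch; no ring follows it in its period; or the buyer continues after period $K$.

We round $c(s)$ to a multiple of $\beta$. All probabilities are then rational, so the shocks can be taken uniform in a common $\mathbb Z_r$.

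\paragraph{The cost.} Let $A/\delta$ and $s/\beta$ be independent geometric variables as above, with no truncation. Put
\begin{gather*}
q=\E[1-c(s)],\qquad P=\E[c(s)e^{-h(s)A}],\qquad Z=\frac{\E[(1-c(s))e^{-h(s)A}]}{1-P},\\
z(s)=1-c(s)+c(s)Z,\qquad\Lambda=\sup_s\,e^{-s}z(s)\,\E_A[Ae^{-h(s)A}].
\end{gather*}
Consider a date $t$ in period $j$. The offer $o_t$ is at most $\delta q$ if a run is in progress, and it is $0$ otherwise. Condition on the future bells of the period. If none of them rings, then $\pi o_t=0$. Otherwise they determine the grade $s$ of a run through $t$.

The earlier periods contribute a factor of at most $P^{j-1}$ to the expectation of $\pi o_t$, and the later ones at most $z(s)$. A run of $u$ dates covers $t$ for at most $u$ of the $ER$ starting dates. Hence
\[
\E[\pi o_t\mid Y_{j,>t}]\le P^{j-1}\frac q{ER}\,z(s)\,\E_A[Ae^{-h(s)A}]\le P^{j-1}\frac{q\Lambda e^s}{ER}.
\]
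Suppose that the first ring of the period follows epoch $e^*$. Since $(1-\beta)^ie^{\beta i}\le1$, every date with a positive price has $p_te^s\le R/(\beta(1-\beta)^{e^*})$. This bound has expectation $ER$, counting $0$ when no bell rings. So the sellers contribute at most $q\Lambda/(1-P)$ to $U(\pi)$.

Let $K,E,R\to\infty$. The exceptional cases then have vanishing probability, so $\Pr[D\ne\bot]\to1$. Next let $\beta,\delta\to0$. The variables $A$ and $s$ become exponential with mean $1$, and $\E_A[Ae^{-hA}]\to(1+h)^{-2}$ uniformly for bounded $h$. In the limit, $\E\pi=Z$ is the unique solution of
\begin{equation}\label{eq:fix}
Z=\int_0^\infty\frac{e^{-s}z(s)}{1+h(s)}\,ds ,
\end{equation}
where $z=1-c+cZ$. Summing the contributions of the runs to $\E[-\pi\ln\pi]$, we obtain
\begin{equation}\label{eq:cost}
\limsup U(\pi)\le1-Z+\frac1{1-P}\Big(q\Lambda-\int_0^\infty\frac{e^{-s}z(s)h(s)}{(1+h(s))^2}\,ds\Big),\qquad\Lambda=\sup_s\frac{e^{-s}z(s)}{(1+h(s))^2}.
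\end{equation}

\paragraph{The parameters.} Put
\[
Z=0.6764,\qquad\zeta=\sqrt Z,\qquad u=\zeta-\sqrt{-(1-Z)\ln Z},\qquad H=(1-Z)/u^2 .
\]
Numerically, $\zeta=0.822435\ldots$, $u=0.466741\ldots$ and $H=1.485\ldots$. Define
\[
z(s)=\min\{1,\max\{Z,H^2u^2e^s\}\},\qquad c=\frac{1-z}{1-Z},\qquad1+h(s)=\max\Big\{1,\frac{\sqrt{e^{-s}z(s)}}u\Big\}.
\]
Let $0<s_1<s_2<s_3$ be given by $e^{-s_1/2}=Hu/\zeta$, $e^{-s_2/2}=Hu$ and $e^{-s_3/2}=u$. On the four resulting intervals, $1+h$ equals $\zeta e^{-s/2}/u$, $H$, $e^{-s/2}/u$ and $1$. Also $s_2-s_1=-\ln Z$. The right side of \eqref{eq:fix} is
\[
2u(\zeta-Hu)-Hu^2\ln Z+2u(Hu-u)+u^2=Z-(\zeta-u)^2-(1-Z)\ln Z=Z,
\]
so our value of $Z$ is the solution of \eqref{eq:fix}.

We have $e^{-s}z/(1+h)^2\le u^2$, with equality where $h>0$. The bracket in \eqref{eq:cost} therefore equals $u^2(q-\int h)$. Direct integration gives
\[
q=\int_0^\infty e^{-s}\frac{z-Z}{1-Z}\,ds=-H\ln Z,\qquad\int_0^\infty h\,ds=q+2\Big(\frac\zeta u-1+\ln u\Big).
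\]
Finally, $\zeta/u-1>0.76207$ and $-\ln u<0.76199$. The bracket is negative, and $\limsup U(\pi)\le0.3236<1/3.09$. \qed

\section{Hiding the planted solutions}\label{app:hide}

We prove Lemma~\ref{lem:hide}. Let $\mu_0$ be a sufficiently small inverse polynomial in $B$, and let $\mu_1=\Gamma\mu_0$, where $\Gamma$ is a large constant depending on $\eps$ and $C$. Put $\gamma=\eps/(10\Gamma)$. We use four smooth functions.
\begin{itemize}
\item $u:[0,\infty)\to[0,1]$ is convex and nonincreasing. It equals $e^{-z}$ on $[0,\eps]$, vanishes on $[2,\infty)$, and has $u(1-2\eps)\le4\eps$. It is obtained by closely following the tangent of $e^{-z}$ at $\eps$.
\item $\rho$ is nondecreasing, equals $0$ on $[0,\mu_0]$ and $1$ on $[\mu_1,\infty)$, and satisfies $\mu\rho'(\mu)\le\eps/C$ and $\mu^2|\rho''(\mu)|\le1$. A smooth step in the variable $\ln(\mu/\mu_0)/\ln\Gamma$ works.
\item $\chi$ is odd, with $0\le\chi'\le1$. It vanishes on $[-\gamma,\gamma]$, and $\chi'=1$ outside $[-2\gamma,2\gamma]$. Thus $|\chi(\delta)-\delta|\le2\gamma$ and $|\chi(\delta)-\delta\chi'(\delta)|\le2\gamma$.
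\item $\omega$ is concave and nondecreasing. It equals $\eps\mu$ on $[0,\mu_0/2]$, and $\omega''\le-7\gamma/\mu_0$ on $[\mu_0,\mu_1]$. It exists because $7\gamma\Gamma<\eps$.
\end{itemize}

\paragraph{The function.} Consider vectors $z=(z_c(b))$ indexed by a batch and a buyer, with norm $\|z\|=\sum_c\max_b|z_c(b)|$. We regard $a_e$ and $d_e$ as such vectors, supported on the batch of $e$. Let
\[
\Phi(z)=\E_b\Big[1-\prod_cu(z_c(b))\Big].
\]
Its first partial derivatives are nonnegative and all its second partial derivatives are nonpositive. Its derivatives of order at most four are multilinear forms of norm $O(1)$.

Let $x\in\mathbb R_{\ge0}^V$ with $|x|:=\sum_ex_e\le2/\eps$. Let $\mu_G=\sum_{e\in G}x_e$ for each group $G$, and let $G(i)$ be the group of element $i$. Define
\begin{align*}
q_i&=(1-\rho(\mu_{G(i)}))\,x_i,&z&=\sum_ix_i(a_i+d_i)-\sum_iq_id_i\ \ge0,\\
\delta_i&=\Phi'(z)[d_i],&R&=\sum_iq_i\chi'(\delta_i)\,d_i,
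\end{align*}
and
\[
F(x)=\Phi(z)+\sum_iq_i\chi(\delta_i)+\tfrac12\Phi''(z)[R,R]+\sum_G\omega(\mu_G)+4(1-e^{-\eps|x|}).
\]
Set $f(S)=\min\{1,F(\one_S/k_0)\}$ if $|S|\le2k_0/\eps$, and $f(S)=1$ otherwise.

\paragraph{Size estimates.} Below, $P$ denotes a polynomial in $B$ that does not depend on $\mu_0$ and may change from line to line.

Let $w(b)=\prod_cu(z_c(b))$. If $\max_bz_c(b)\le\eps$, then $\delta_i=\E_b[wd_i]$ for all $i$ in batch $c$. At most $\|z\|/\eps\le P$ batches violate this condition, and $w$ detects at most $B^2$ batches. So at most $P$ batches contain an element with $|\delta_i|>\gamma$. Every group has $\sum_iq_i\le\mu_1$, and therefore
\begin{equation}\label{eq:active}
\sum_{i:\,|\delta_i|>\gamma}q_i\le P\mu_0 .
\end{equation}
For all other $i$, the function $\chi$ and its derivatives vanish at $\delta_i$.

Fix elements $e,e'$. Let $\iota=1$ if they lie in a common group $G$ with $\mu_G\in[\mu_0,\mu_1]$, and $\iota=0$ otherwise. The bounds on $\rho$ give
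\[
\sum_i|\partial_eq_i|\le2,\qquad\sum_i|\partial_e\partial_{e'}q_i|\le3\iota/\mu_0 .
\]
It follows that the first derivatives of $z$ and of each $\delta_i$ are at most $P$. The second derivatives of $z$, $\delta_i$ and $R$ are at most $P(1+\iota/\mu_0)$. Put $r_e=\sum_i(\partial_eq_i)\chi'(\delta_i)d_i$. By \eqref{eq:active},
\[
\|R\|\le P\mu_0,\qquad\|\partial_eR-r_e\|\le P\mu_0 .
\]
The vector $v_e=\partial_ez+r_e$ is nonnegative. Indeed, writing $G=G(e)$ and $\rho=\rho(\mu_G)$,
\[
v_e=a_e+\big(\rho+(1-\rho)\chi'(\delta_e)\big)d_e+\rho'(\mu_G)\sum_{i\in G}x_i(1-\chi'(\delta_i))\,d_i .
\]
The first two terms sum to at least $\eps a_e$. The last is at least $-\eps a_e$, because $|d_i|\le Ca_i=Ca_e$.

\paragraph{Monotonicity and submodularity.} Let $F_0$ be the sum of the first three terms of $F$. Differentiating once, and using $\Phi'[r_e]=\sum_i(\partial_eq_i)\delta_i\chi'(\delta_i)$,
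\[
\partial_eF_0=\Phi'[v_e]+\sum_i(\partial_eq_i)\big(\chi(\delta_i)-\delta_i\chi'(\delta_i)\big)\pm P\mu_0\ \ge\ -4\gamma-P\mu_0 .
\]
The last term of $F$ has derivative at least $4\eps e^{-2}>5\gamma$. So $\partial_eF\ge0$ when $\mu_0$ is small enough.

We have $\partial_{e'}\delta_i=\Phi''[d_i,\partial_{e'}z]$. The second derivatives of the three terms of $F_0$ are therefore
\begin{align*}
&\Phi''[\partial_ez,\partial_{e'}z]-\sum_i(\partial_e\partial_{e'}q_i)\,\delta_i,\\
&\Phi''[r_e,\partial_{e'}z]+\Phi''[\partial_ez,r_{e'}]+\sum_i(\partial_e\partial_{e'}q_i)\,\chi(\delta_i)\ \pm P(\mu_0+\iota),\\
&\Phi''[r_e,r_{e'}]\ \pm P(\mu_0+\iota).
\end{align*}
The error in the second line is $\sum_iq_i\,\partial_e\partial_{e'}\chi(\delta_i)$, which is bounded by \eqref{eq:active}. In the third line, every omitted term contains a factor $R$, $\partial_eR-r_e$ or $\partial_{e'}R-r_{e'}$, and at most one second derivative. Adding the three lines,
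\[
\partial_e\partial_{e'}F_0\le\Phi''[v_e,v_{e'}]+6\gamma\iota/\mu_0+P(\mu_0+\iota).
\]
The first term is nonpositive. The last two terms of $F$ contribute at most $-7\gamma\iota/\mu_0-4\eps^2e^{-2}$. So $\partial_e\partial_{e'}F\le0$ when $\mu_0$ is a small enough inverse polynomial in $B$.

Thus $F(\one_S/k_0)$ is normalized, monotone and submodular on sets of size at most $2k_0/\eps$. Truncation at $1$ preserves these properties. For $|x|\ge1/\eps$ we have $F\ge4(1-1/e)-P\mu_0>1$, which proves (i). Consequently $f$ is monotone and submodular on all of $2^V$.

\paragraph{Properties (ii) and (iii).} We may assume $|S|<k_0/\eps$. Choose $\kappa$ so that $B/k_0\le\mu_0/2$ and $CB^2/k_0\le\eps$.

In (ii), every group that meets $S_1$ has $\rho(\mu_G)=0$ and $\omega(\mu_G)=\eps\mu_G$. Every batch that meets $S_1$ has $z_c\le\eps$. These batches therefore contribute the factor $\exp(-\sum_{e\in S_1}a_e(b)/k_0)$ to the product in $\Phi$. The vector $w$, and the derivatives of $\Phi$ along the batches that meet $S_0$, depend only on the permitted data.

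If $w$ detects no batch that meets $S_1$, then $\chi(\delta_i)=\chi'(\delta_i)=0$ for all $i\in S_1$. So $F$ too depends only on the permitted data, and the resulting formula, truncated at $1$, defines $v$. For $S_0=\emptyset$ the formula is $\Phi(z)+\eps|x|+4(1-e^{-\eps|x|})\le\Phi(z)+5\eps|x|$.

In (iii), every group that meets $S$ has $\mu_G\ge1/B\ge\mu_1$. Then all $q_i$ vanish and $F\ge\Phi\big(\sum_{e\in S}(a_e+d_e)/k_0\big)$. The claim follows from $u(1-2\eps)\le4\eps$. \qed

\end{document}
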